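\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\by}{\bar y}
\newcommand{\sy}[1]{\bigl|#1\bigr|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Invariants of $\SL_4$ and skew-symmetric matrices]{Invariants of sums of fundamental representations of $\SL_4$ and products of skew-symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The group $\SL_4$ has three fundamental representations, on vectors, skew-symmetric matrices and covectors. Braun found a minimal generating set for the invariants of any number of copies of them by means of a calculus of colored hypergraphs. We give a short proof of his theorem. After dualizing a suitable number of the matrices, the classical theorem on vectors and covectors expresses all invariants by matrix products and determinants. The Clifford relation reduces these to Braun's list, and evaluation at an orthogonal basis shows that the list is minimal.
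\end{abstract}

\maketitle

\section{Introduction}

The invariants of vectors and covectors under $\SL_n$ are generated by pairings and determinants, see~\cite{Weyl} or~\cite[\S 9.3]{PV}. This accounts for all fundamental representations if $n\leq 3$. For $n=4$ there is one more, namely $\Lambda^2\CC^4$, which corresponds to lines in projective three-space.

Grosshans, Rota and Stein~\cite{GRS} developed a symbolic method for antisymmetric tensors, and Huang~\cite{Hu} found a non-minimal generating set in the case of lines. For copies of $\Lambda^2\CC^4$ alone, one may also use the covering $\SL_4\to\SO_6$ and the invariant theory of the orthogonal group; see~\cite{Ni} for a recent use of this approach. It does not apply directly to vectors and covectors, on which the kernel of the covering acts nontrivially.

The general case was settled by Braun~\cite[Thm.~1.1]{Br}. He translates the brackets of~\cite{GRS} into hypergraphs, classifies these according to the sizes of their edges, and reduces the large ones by Pl\"ucker relations. For minimality, he lists the graphs of each remaining multidegree and constructs linear forms compatible with all exchange relations. Hilbert series computations are mentioned as an alternative in~\cite[Rem.~4.5]{Br}. We are not aware of another proof. The purpose of this paper is to deduce Braun's theorem from the case of vectors and covectors by linear algebra alone.

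Let $V=\CC^4$, let $n_1,n_2,n_3\geq 0$, and put
$$
W=V^{n_1}\oplus(\Lambda^2V)^{n_2}\oplus(\Lambda^3V)^{n_3},
\qquad R=\CC[W]^{\SL_4}.
$$
We write the components of a point of $W$ as column \emph{vectors} $x_j$, skew-symmetric $4\times4$ \emph{matrices} $y_j$ and \emph{covectors} $z_j$, where $z\in\Lambda^3V\cong V^*$ is identified with the column $(z_{234},-z_{134},z_{124},-z_{123})^\T$. As in~\cite{Br}, the index $j$ is called the \emph{color}. With $\epsilon$ the Levi-Civita symbol, the \emph{dual} of a matrix and the \emph{scalar product} of two matrices are
$$
\by_{ab}=\frac12\sum_{c,d}\epsilon_{abcd}\,y_{cd},
\qquad
\langle y,y'\rangle=\sum_{a<b}\by_{ab}\,y'_{ab}.
$$
The determinant of six matrices is taken in the coordinates $y_{12},\ldots,y_{34}$.

The idea of the proof is as follows. A matrix argument of a multilinear invariant can be replaced by two vectors or, after dualizing, by two covectors. We make these choices so that the total numbers of vectors and covectors are as close as possible. Then the classical theorem produces no determinant that involves a matrix, and only matrix products remain to be understood.

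In the theorem, the colors $1,2,\ldots$ of each of the letters $x,y,z$ are to be replaced by strictly increasing colors in all possible ways, independently for the three letters. Next to each invariant we give its symbol in~\cite{Br}.

\begin{theorem}[Braun]\label{th:main}
The following invariants form a minimal generating set $M$ of $\CC[W]^{\SL_4}$.
$$
\renewcommand{\arraystretch}{1.45}
\begin{array}{ll|ll}
\text{\rm Invariant}&\text{\rm Symbol}&\text{\rm Invariant}&\text{\rm Symbol}\\
\hline
\det(x_1,\ldots,x_4)&\sy{{}_{\mathtt{1234}}}&
\det(z_1,\ldots,z_4)&\sy{{}^{\mathfrak{1234}}}\\
\langle y_1,y_1\rangle&\sy{\mathbf{11}}&
x_1^\T z_1&\sy{{}_{\mathtt 1}{}^{\mathfrak 1}}\\
\langle y_1,y_2\rangle&\sy{\mathbf{12}}&
x_1^\T\by_1y_2z_1&\sy{{}_{\mathtt 1}\mathbf{12}^{\mathfrak 1}}\\
\det(y_1,\ldots,y_6)&\sy{\mathbf{123456}}&
x_1^\T\by_1y_2\by_3y_4z_1&\sy{{}_{\mathtt 1}\mathbf{1234}^{\mathfrak 1}}\\
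x_1^\T\by_1x_2&\sy{{}_{\mathtt 1}\mathbf{1}_{\mathtt 2}}&
z_1^\T y_1z_2&\sy{{}^{\mathfrak 1}\mathbf{1}^{\mathfrak 2}}\\
x_1^\T\by_1y_2\by_3x_1&\sy{{}_{\mathtt 1}\mathbf{123}_{\mathtt 1}}&
z_1^\T y_1\by_2y_3z_1&\sy{{}^{\mathfrak 1}\mathbf{123}^{\mathfrak 1}}\\
x_1^\T\by_1y_2\by_3x_2&\sy{{}_{\mathtt 1}\mathbf{123}_{\mathtt 2}}&
z_1^\T y_1\by_2y_3z_2&\sy{{}^{\mathfrak 1}\mathbf{123}^{\mathfrak 2}}\\
x_1^\T\by_1y_2\by_3y_4\by_5x_2&\sy{{}_{\mathtt 1}\mathbf{12345}_{\mathtt 2}}&
z_1^\T y_1\by_2y_3\by_4y_5z_2&\sy{{}^{\mathfrak 1}\mathbf{12345}^{\mathfrak 2}}
\end{array}
$$
\end{theorem}

Several ingredients are known. The Clifford relation~\eqref{eq:cliff} is the classical identity behind $\SL_4\cong\mathrm{Spin}_6$. Splitting a contraction into matrix products and traces is the standard method for matrix invariants~\cite{Pr}. Hodge duals are commonly used to build invariants in physics, see for instance~\cite[\S 4.2]{EFS}. The statements of Lemmas~\ref{le:gen} and~\ref{le:alt} are matrix forms of~\cite[Lemmas~4.3, 4.4]{Br}, and the possibility of bounding lengths by $\dim\Lambda^2V=6$ is noted in~\cite[Rem.~4.5]{Br}. Our contribution is the balancing argument for Lemma~\ref{le:gen} and the proof of minimality by one substitution. With them, neither superalgebras nor any knowledge of the relations between brackets is needed.

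Section~\ref{sec:mat} collects the classical facts that we use. Section~\ref{sec:graphs} identifies the table above with Braun's. The proof, which does not depend on this identification, is in Section~\ref{sec:SL4}. Section~\ref{sec:out} comments on larger $n$.

\section{Invariants and matrices}\label{sec:mat}

Written out, the dual of $y$ is
$$
\by=\begin{pmatrix}
0&y_{34}&-y_{24}&y_{23}\\
-y_{34}&0&y_{14}&-y_{13}\\
y_{24}&-y_{14}&0&y_{12}\\
-y_{23}&y_{13}&-y_{12}&0
\end{pmatrix}.
$$
So dualizing is an involution, and the scalar product is symmetric and nondegenerate, with $\langle y,y\rangle=2(y_{12}y_{34}-y_{13}y_{24}+y_{14}y_{23})$. Multiplying out gives $y\by=\by y=-\frac12\langle y,y\rangle I$. The polarized form of this identity is the \emph{Clifford relation}
\begin{equation}\label{eq:cliff}
y\by'+y'\by\;=\;\by y'+\by'y\;=\;-\langle y,y'\rangle I.
\end{equation}
As $g\in\SL_4$ preserves $\epsilon$, it acts by
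\begin{equation}\label{eq:act}
x\mapsto gx,\qquad y\mapsto gyg^\T,\qquad
z\mapsto (g^\T)^{-1}z,\qquad \by\mapsto (g^\T)^{-1}\by g^{-1}.
\end{equation}

\begin{definition}
We call the $x_j$ and $y_j$ \emph{upper} factors, and the $z_j$ and $\by_j$ \emph{lower} factors. A \emph{chain} of length $k\geq0$ is a product
$$
s^\T A_1\cdots A_k\,t
$$
in which upper and lower factors alternate, the \emph{ends} $s,t$ being vectors or covectors and the $A_i$ matrices. A \emph{cycle} of even length $k\geq2$ is a trace
$$
\tr(\by_{j_1}y_{j_2}\cdots\by_{j_{k-1}}y_{j_k}).
$$
In both cases the colors are arbitrary and may repeat.
\end{definition}

Chains and cycles are invariant by~\eqref{eq:act}. In particular, so is $\langle y,y'\rangle=-\frac12\tr(\by y')$. The three kinds of determinants in $M$ are invariant because $\SL_4$ has no nontrivial character. Thus $M\subseteq R$.

The only theorem that we quote is the first fundamental theorem for vectors and covectors, in its multilinear form.

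\begin{theorem}[{\cite[Thm.~2.6.A]{Weyl}, \cite[\S 9.3]{PV}}]\label{th:weyl}
An $\SL_4$-invariant multilinear function of $N$ vectors $u_i$ and $N^*$ covectors $\xi_j$ is a linear combination of products of pairings $u_i^\T\xi_j$, determinants of four vectors and determinants of four covectors, with each argument occurring once in each product.
\end{theorem}

\begin{remark}\label{re:onekind}
Since $\det(u_1,\ldots,u_4)\det(\xi_1,\ldots,\xi_4)=\det(u_i^\T\xi_j)$, we may assume that no product contains determinants of both kinds. Counting arguments, we see that determinants of vectors then occur only if $N>N^*$, and determinants of covectors only if $N<N^*$.
\end{remark}

\section{Matrices and graphs}\label{sec:graphs}

We check that $M$ is the set of~\cite[Thm.~1.1]{Br}, up to nonzero constant factors. The first five rows of Braun's table give the three determinants and the two scalar products in coordinates, and these agree with ours.

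The other eleven rows are specified by hypergraphs. Up to a nonzero constant, the invariant of a hypergraph is obtained by taking a copy of $\epsilon$ for each vertex and a tensor in $\Lambda^iV$ for each $i$-edge, and contracting along the incidences. We have
$$
\sum_{c,d}\epsilon_{abcd}\,y_{cd}=2\by_{ab},
\qquad
\sum_{b,c,d}\epsilon_{abcd}\,z_{bcd}=6z_a.
$$
Hence a vertex with a looping $2$-edge of color $j$ contributes $\by_j$, and a vertex with a looping $3$-edge contributes $z_j$. A $2$-edge between two vertices contributes $y_j$, and a $1$-edge contributes $x_j$. Each of the eleven graphs is a path built from these pieces. Read from left to right, it gives the chain with the same symbol in Theorem~\ref{th:main}.

\begin{example}
The graph $\sy{{}_{\mathtt 1}\mathbf{12}^{\mathfrak 1}}$ has two vertices joined by the $2$-edge $\mathbf 2$. The first carries the $1$-edge and the loop $\mathbf 1$, and the second carries the looping $3$-edge. The contraction is
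$$
\sum (x_1)_a\,\epsilon_{abcd}\,(y_1)_{cd}\,(y_2)_{be}\,\epsilon_{efgh}\,(z_1)_{fgh}
=12\,x_1^\T\by_1y_2z_1.
$$
\end{example}

\begin{remark}
The numbers of monomials in Braun's table can now be read off. A chain of length $k$ in $M$ has one term for each index sequence $(a_0,\ldots,a_k)$ with $a_{i-1}\neq a_i$. If the ends are different variables, the monomial determines the sequence. So there are $4\cdot3^k=4,12,36,108,324,972$ monomials for $k=0,\ldots,5$. If the ends are equal and $k=3$, the only exceptions are the twelve sequences $(a,b,a,b)$. Their terms cancel in pairs, leaving $96$.
\end{remark}

\section{Invariants of $\SL_4$}\label{sec:SL4}

Let $R_+$ be the ideal of invariants without constant term. We call the elements of $R_+^2$ \emph{reducible} and write $\equiv$ for congruence modulo $R_+^2$.

\begin{proposition}\label{prop:basis}
The classes of the elements of $M$ form a basis of $R_+/R_+^2$.
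\end{proposition}

\begin{lemma}\label{le:gen}
The algebra $R$ is generated by the chains, the cycles, and the determinants of four vectors or four covectors.
\end{lemma}

\begin{proof}
By polarization, every invariant that is homogeneous in each argument arises from a multilinear one by setting arguments equal. So it suffices to treat a multilinear invariant $f\neq0$ of $x_1,\ldots,x_p$, $y_1,\ldots,y_q$, $z_1,\ldots,z_r$. Invariance under $\sqrt{-1}\,I\in\SL_4$ shows that
$$
p+2q-r=4d
$$
for an integer $d$. Let $m$ be the element of $\{0,\ldots,q\}$ nearest to $d$. Write $u\wedge v=uv^\T-vu^\T$, take new covectors $\xi_j,\eta_j$ and new vectors $u_j,v_j$, and substitute
$$
\by_j=\xi_j\wedge\eta_j\quad(j\leq m),
\qquad
y_j=u_j\wedge v_j\quad(j>m).
$$
By~\eqref{eq:act}, this turns $f$ into a multilinear invariant $F$ of $N=p+2(q-m)$ vectors and $N^*=r+2m$ covectors, where $N-N^*=4(d-m)$. If $N>N^*$, then $m=q$ and there are no new vectors. If $N<N^*$, then $m=0$ and there are no new covectors. By Theorem~\ref{th:weyl} and Remark~\ref{re:onekind}, $F$ is therefore a linear combination of products of pairings and determinants \emph{in which no determinant contains a new variable}.

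Every skew-symmetric matrix $A$ equals $\frac12\sum_{a,b}A_{ab}\,e_a\wedge e_b$, where $e_1,\ldots,e_4$ are the unit columns. Hence we recover $2^qf$ from $F$ by replacing $(u_j)_a(v_j)_b$ with $(y_j)_{ab}$ and $(\xi_j)_a(\eta_j)_b$ with $(\by_j)_{ab}$ in each monomial. The determinants are not affected. A product of pairings becomes a contraction in which each index of an upper factor is summed against an index of a lower factor. Vectors and covectors have one index and matrices have two, so the contraction splits into paths and circuits. As the matrices are skew-symmetric, these are chains and cycles up to sign.
\end{proof}

\begin{lemma}\label{le:alt}
Let $w$ be a chain, or a cycle of length at least four. Let $w_\sigma$ arise from $w$ by a permutation $\sigma$ of its matrix arguments, with the bars staying in their positions. Then $w_\sigma\equiv\sgn(\sigma)\,w$.
\end{lemma}

\begin{proof}
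We may assume that $\sigma$ exchanges two adjacent arguments $y,y'$. By~\eqref{eq:cliff}, we have $w+w_\sigma=-\langle y,y'\rangle\,w'$, where $w'\in R_+$ is the chain or cycle obtained by deleting these two factors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
We first show that $M$ spans $R_+/R_+^2$. It suffices to consider the generators of Lemma~\ref{le:gen}. The determinants and the cycles of length two are multiples of elements of $M$. Let $w$ be any other chain or cycle, of length $k$. By Lemma~\ref{le:alt}, $w$ is reducible if two of its matrices have the same color. Otherwise we may put their colors in increasing order, say $1,\ldots,k$.

\medskip\noindent
\textbf{Case 1: $k\geq6$.} By Lemma~\ref{le:alt}, $w$ is congruent to the invariant $\frac1{k!}\sum_\sigma\sgn(\sigma)w_\sigma$, which is multilinear and alternating in $y_1,\ldots,y_k$. As $\dim\Lambda^2V=6$, this is zero for $k>6$ and equals $h\cdot\det(y_1,\ldots,y_6)$ for $k=6$. For a cycle, $h$ is a constant. For a chain, $h$ is bilinear in the ends, and it is invariant because it is a quotient of invariants. So the chain is reducible.

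\medskip\noindent
\textbf{Case 2: $w$ is a cycle of length four.} Transposing gives $\tr(\by_1y_2\by_3y_4)=\tr(\by_1y_4\by_3y_2)$. So $w\equiv-w$ by Lemma~\ref{le:alt}, and $w$ is reducible.

\medskip\noindent
\textbf{Case 3: $w=s^\T A_1\cdots A_k\,t$ with $k\leq5$.} Transposing gives $w=(-1)^k\,t^\T A_k\cdots A_1\,s$. If $k$ is even, one end is a vector and the other a covector. We may put the vector on the left and reorder the colors, which gives an element of $M$ up to sign. If $k$ is odd, the ends are of the same kind, and Lemma~\ref{le:alt} yields
$$
w\equiv(-1)^{(k+1)/2}\;t^\T A_1\cdots A_k\,s.
$$
So we may order the ends by color, and $w$ is reducible if $s=t$ and $k\in\{1,5\}$. The remaining chains belong to $M$.

\medskip
Thus $M$ spans $R_+/R_+^2$. By induction on the degree, it generates $R$.

We turn to linear independence. Grade $R$ by the degrees in the individual $x_j$, $y_j$ and $z_j$. Different elements of $M$ have different multidegrees, so we only have to show that no $f\in M$ is reducible. Suppose that $f$ is. Then it is a linear combination of products of at least two elements of $M$, each product having the multidegree of $f$. If $f$ is a scalar product or a $4\times4$ determinant, the table shows that there is no such product, although $f\neq0$.

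So $f$ is a chain or a $6\times6$ determinant. It is linear in each of its matrices, say $y_1,\ldots,y_k$, and has total degree at most two in vectors and covectors. No element of $M$ has total degree one in vectors and covectors. Hence each product has a factor that depends only on matrices. This factor is not a $6\times6$ determinant, because either $k\leq5$ or $f$ itself has degree six. Therefore each product has a factor $\langle y_i,y_j\rangle$ with $i\neq j$.

Now take for $y_1,\ldots,y_k$ part of an orthonormal basis of $\Lambda^2V$ with respect to $\langle\,,\rangle$. All the products vanish, and we claim that $f$ does not. For the determinant this is clear. A chain becomes $s^\T At$, where $A=A_1\cdots A_k$ is invertible since $y_i\by_i=-\frac12I$. If $s$ and $t$ are different variables, this is a nonzero bilinear form. If $s=t$, then $k=3$, and three applications of~\eqref{eq:cliff} give $A^\T=-A_3A_2A_1=A$. So $s^\T As$ is a nonzero quadratic form. This contradiction finishes the proof.
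\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A set of homogeneous elements of $R_+$ generates $R$ if and only if it spans $R_+/R_+^2$. By Proposition~\ref{prop:basis}, this holds for $M$ and for no proper subset of $M$.
\end{proof}

\begin{remark}
Braun's table also displays $\Delta=\det(y_1,\ldots,y_6)$ as a difference of two graphs. By the rules of Section~\ref{sec:graphs}, these are $c=\tr(\by_1y_2\by_3y_4\by_5y_6)$ and $c'=\tr(\by_6y_1\by_2y_3\by_4y_5)$, up to a common factor. This description follows as well. By the theorem, $c=\lambda\Delta+P$, where $\lambda\in\CC$ and $P$ is a polynomial in scalar products. Here $\lambda\neq0$, since otherwise Lemma~\ref{le:gen} would make $\Delta$ reducible. Dualizing is an isometry of $\Lambda^2V$ of determinant $-1$, and applied to all six arguments it takes $c$ to $c'$. Hence $c'=-\lambda\Delta+P$ and $c-c'=2\lambda\Delta$.
\end{remark}

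\section{An outlook}\label{sec:out}

The balancing step in Lemma~\ref{le:gen} is available for every $n$: reading an element of $\Lambda^i\CC^n$ as $n-i$ covectors instead of $i$ vectors lowers $N-N^*$ by exactly $n$. For $n\geq5$, however, factors with three or more indices occur, so the contractions can branch. Braun's further results, namely a generating set for $\SL_5$ and a list of relations for $\SL_4$~\cite[Thms.~1.3, 1.5]{Br}, are not treated here. It would be interesting to know whether the matrix form of the generators helps with his conjecture that this list generates all relations.

\end{document}
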